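\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{main}{Main Theorem}

\numberwithin{equation}{section}
\title{Square-free values of a cubic at primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f\in\mathbb{Z}[x]$ be a cubic with distinct roots. Helfgott proved that
the primes $p$ with $f(p)$ square-free have the density predicted by
congruence conditions. We give a short proof. Besides the prime number theorem
for a fixed modulus and the Brun--Titchmarsh inequality, its tools are the
pigeonhole principle, three terms of a Taylor series and a Vandermonde matrix.
\end{abstract}
\maketitle

\section{Introduction}

Call an integer {\em square-free} if the square of no prime divides it. A
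polynomial $f\in\mathbb{Z}[x]$ with distinct roots should take infinitely many
square-free values unless a congruence prevents it. Estermann \cite{Es} proved
this in degree $2$. Erd\H{o}s \cite{Er} proved it in degree $3$, where Hooley
later gave an asymptotic formula (see \cite[Ch.~IV]{Hoo}).

Erd\H{o}s also asked what happens at prime arguments. Helfgott answered the
question, first for cubics with Galois group $\Alt(3)$ \cite{H1} and then for
all cubics \cite{H2}. Our aim is to give a simple proof of his theorem.

\begin{main}
Let $f\in\mathbb{Z}[x]$ have degree $3$ and distinct roots. Write
$\rho_f(q^2)$ for the number of roots of $f$ in
$(\mathbb{Z}/q^2\mathbb{Z})^*$. Then $f(p)$ is square-free for
\begin{equation}\label{eq:main}
(1+o_f(1))\prod_{\text{$q$ prime}}
\left(1-\frac{\rho_f(q^2)}{\phi(q^2)}\right)\frac{N}{\log N}+O(1)
\end{equation}
of the primes $p\leq N$.
\end{main}

The hard part is to show that $f(n)=dq^2$ has $o(N/\log N)$ solutions when
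$n$, $d$ and the prime $q$ are all of size about $N$. The proof in \cite{H2}
does this with bounds for integer points on elliptic curves, large-deviation
estimates, an enveloping sieve and modularity.

Reuss \cite{Re} found a second proof for irreducible $f$. It saves a power of
$N$ in the hard range, and treats $(k-1)$-free values in every degree
$k\geq 3$. Taking a root $\theta$ of $f$, he uses ideal classes and the unit
theorem to write a multiple of $n-\theta$ as $\alpha^2\beta$. He then applies
the approximate determinant method, followed by lattice reduction and an
elimination argument. Larger $q$ are handled by Heath-Brown's bound for integer
points on curves. Later papers rely on Reuss for cubic factors; see
\cite[\S 4]{BB}, \cite[\S 3]{BWX} and the recent work \cite{OA} on quartics at
integer arguments.

We too start from $n-\theta=\alpha^2\beta$. This kind of factorisation goes
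back to Nair \cite{Na} and was also used by Heath-Brown \cite{HB}; we obtain
it from the pigeonhole principle. Our main step concerns solutions whose first
factors are $\alpha+t_i$, where the $t_i$ are small distinct integers. We show
that, for integers $c_i$ that are not too large,
\begin{equation}\label{eq:idea}
\sum_i c_i\beta_i=0\quad\Longrightarrow\quad\sum_i c_it_i\beta_i=0 .
\end{equation}
Nine such solutions always satisfy a non-trivial relation with small $c_i$.
Iterating \eqref{eq:idea} then gives a Vandermonde system, and so a
contradiction. Hence few $\alpha$ occur.

The idea of building, from neighbouring solutions, an integer too small to be
non-zero is due to Roth and Halberstam \cite{Ro}, \cite{HR}. It was developed
in number fields by Nair \cite{Na}, Huxley and Nair \cite{HN} and Filaseta
\cite{Fi}. What seems to be new here is the implication \eqref{eq:idea} and its
iteration, which take the place of the determinant method and of all counting
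of points on curves. The resulting power saving is smaller than the one that
Reuss's method gives (see \cite[\S 3]{BWX}), but any power is enough. No result
of the works cited so far is used below.

\subsection{Notation}
The letters $p$ and $q$ are reserved for primes, and $|S|$ is the size of a set
$S$. Implied constants may depend on the polynomial under discussion, but on
nothing else unless indicated. We write $U\asymp V$ for $U\ll V\ll U$.
Throughout, $\eta=1/200$.

\section{Reduction to large $q$ and to monic irreducible polynomials}
\label{sec:red}

This section is standard; compare \cite[Ch.~IV]{Hoo} and \cite[\S 2]{H2}. We
need two classical facts about the number $\pi(N;m,a)$ of primes $p\leq N$ with
$p\equiv a \bmod m$, where $\gcd(a,m)=1$. For fixed $m$, we have
$\pi(N;m,a)\sim N/(\phi(m)\log N)$ \cite[Ch.~11]{MV}. Uniformly for
$m\leq N^{2/3}$, we have $\pi(N;m,a)\ll N/(\phi(m)\log N)$ (Brun--Titchmarsh,
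\cite[Thm.~3.9]{MV}).

Let $b$ be the leading coefficient of $f$; we may assume that $b>0$. Let $M(N)$
be the number of $p\leq N$ with $f(p)$ square-free, and put
\[T(N)=|\{1\leq n\leq N:\ q^2\mid f(n)\text{ for some }q>N^{1/3}\}|.\]
Fix $z>|b\Disc f|$. By Hensel's lemma, $f$ has at most three roots modulo $q^2$
when $q>z$. Let $P$ be the product in \eqref{eq:main}, and $P_z$ its part over
$q\leq z$.

By the Chinese remainder theorem, the condition that $q^2\nmid f(n)$ for all
$q\leq z$ holds in a proportion $P_z$ of the reduced classes modulo
$\prod_{q\leq z}q^2$. It is therefore met by $(P_z+o_z(1))N/\log N$ primes up
to $N$. By Brun--Titchmarsh, the number of $p\leq N$ with $q^2\mid f(p)$ for
some $q\in(z,N^{1/3}]$ is
\[\ll\sum_{z<q\leq N^{1/3}}\left(\frac{N}{q^2\log N}+1\right)
\ll\frac{N}{z\log N}+N^{1/3},\]
where the term $1$ accounts for $p=q$. Hence
\begin{equation}\label{eq:sieve}
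M(N)=\bigl(P_z+O(1/z)+o_z(1)\bigr)\frac{N}{\log N}+O(T(N)).
\end{equation}

It remains to bound $T(N)$. For a monic irreducible $g\in\mathbb{Z}[x]$ of
degree $r\leq 3$, let
\[S=S_g(X,Q)=\{x\in\mathbb{Z}\cap(X,2X]:\ q^2\mid g(x)
\text{ for some }q\in(Q,2Q]\}.\]
We shall prove that
\begin{equation}\label{eq:goal}
|S|\ll X^{1-\eta}\qquad\text{for all $X\geq 1$ and $Q\geq X^{1/4}$.}
\end{equation}

Let us see what this gives for $T(N)$. The polynomial $F(x)=b^2f(x/b)$ is a
product of distinct monic irreducible polynomials $g\in\mathbb{Z}[x]$. A prime
$q\nmid\Disc F$ divides at most one of the values $g(bn)$. For such $q$, then,
$q^2\mid f(n)$ implies $q^2\mid g(bn)$ for some $g$. Moreover $q\ll N^{3/2}$,
unless $n$ is a root of $f$. Take $N$ so large that $N^{1/3}\geq(bN)^{1/4}$, and
split the ranges of $x=bn$ and of $q$ dyadically. Then \eqref{eq:goal} yields
\begin{equation}\label{eq:tail}
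T(N)\ll N^{1-\eta}\log N .
\end{equation}

In proving \eqref{eq:goal}, we may take $X$ large in terms of $g$. Then no
$q>Q$ divides $\Disc g$, so $g$ has at most three roots modulo $q^2$, and
\[|S|\ll Q\left(\frac{X}{Q^2}+1\right)\leq X^{3/4}+Q .\]
This settles the case $Q\leq X^{1-\eta}$. Note also that any $x\in S$ gives
$Q^2\leq g(x)\ll X^r$. We therefore assume from now on that
\begin{equation}\label{eq:standing}
\text{$X$ is large},\qquad X^{1-\eta}<Q\ll X^{r/2},\qquad r\in\{2,3\}.
\end{equation}

\section{The equation $x-\theta=\alpha^2\beta$ and repulsion between its
solutions}\label{sec:fact}

Let $\theta$ be a root of $g$, and put $K=\mathbb{Q}(\theta)$ and
$R=\mathbb{Z}[\theta]$. Since $g(x)$ is the norm $\Nm(x-\theta)$, a square
factor of $g(x)$ should come from a square factor of $x-\theta$. We shall see
that it does, if we allow a bounded denominator.

The letters $\sigma$, $\tau$ denote embeddings of $K$ into $\mathbb{C}$. For
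$\gamma\in K$, put $\|\gamma\|=\max_\sigma|\sigma\gamma|$. The matrix
$(\sigma\theta^j)_{\sigma,\,0\leq j<r}$ is invertible, so $\|\gamma\|$ is
comparable to the largest absolute value of the coordinates of $\gamma$ in the
basis $1,\dotsc,\theta^{r-1}$. Define $\kappa>0$ by letting $5\kappa$ be the
least of the numbers $|\sigma\theta|$ and $|\sigma\theta-\tau\theta|$,
$\sigma\neq\tau$.

\begin{lem}\label{lem:fact}
There are positive integers $k\ll 1$ and $A\asymp Q^{1/r}$ with the following
property. For each $x\in S$, we can choose $\alpha_x\in R$ and
$\beta_x\in k^{-1}R$ with
\[x-\theta=\alpha_x^2\beta_x,\qquad \|\alpha_x-A\theta\|\leq\kappa A,\]
in such a way that at most three $x$ share any one value of $\alpha_x$.
\end{lem}
We place $\alpha_x$ near $A\theta$ only to keep its conjugates away from $0$
and from one another.
\begin{proof}
Let $q^2\mid g(x)$, $Q<q\leq 2Q$. Let $I$ be the kernel of the ring
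homomorphism $R\to\mathbb{Z}/q\mathbb{Z}$ that sends $\theta$ to $x$. It has
index $q$ in $R$ and contains $q$ and $x-\theta$. By Taylor's formula,
\[0=g(\theta)\equiv g(x)-g'(x)(x-\theta)\pmod{I^2}.\]
Since $q^2\mid g(x)$, it follows that $g'(x)(x-\theta)\in I^2$. Also
$q(x-\theta)\in I^2$, and $q\nmid g'(x)$ because $q\nmid\Disc g$. Hence
$x-\theta\in I^2$.

More than $q$ elements of $R$ have all their coordinates in $[0,q^{1/r}]$. Two
of them are congruent modulo $I$, so there is a non-zero $\delta\in I$ with
$\|\delta\|\ll Q^{1/r}$. Given a positive integer $A$, round the coordinates of
$A\theta/\delta$ to integers to get $\gamma\in R$. Then
$\alpha=\gamma\delta$ lies in $I$, and $\|\alpha-A\theta\|\ll Q^{1/r}$ uniformly
in $A$ and $x$. Thus we can fix $A\asymp Q^{1/r}$, independent of $x$, so that
$\|\alpha-A\theta\|\leq\kappa A$. In particular, $\alpha\neq 0$.

The index $\ell=[I:\alpha R]$ equals $|\Nm\alpha|/q\ll A^r/Q\ll 1$. From
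$\ell I\subset\alpha R$ we get
\[\ell^2(x-\theta)\in\ell^2I^2\subset\alpha^2R .\]
Let $k$ be the least common multiple of the possible values of $\ell^2$, and
set $\alpha_x=\alpha$, $\beta_x=(x-\theta)/\alpha^2$.

Finally, $\alpha$ determines $q$, as the largest prime factor of
$|\Nm\alpha|=\ell q$. Since $q^2>X$ and $g$ has at most three roots modulo
$q^2$, this leaves at most three choices for $x$.
\end{proof}

Fix these choices, and put $B=X/A^2$. By \eqref{eq:standing}, $B\gg 1$. For
$x\in S$ and $\sigma\neq\tau$, the definition of $\kappa$ gives
\begin{equation}\label{eq:sizes}
|\sigma\alpha_x|\asymp A,\qquad |\sigma\alpha_x-\tau\alpha_x|\asymp A,\qquad
\|\beta_x\|\ll B .
\end{equation}

\begin{prop}\label{prop:large}
We have $|S|\ll X^r/Q^2$.
\end{prop}
The proof is a gap principle of the sort familiar from Thue equations:
solutions with the same $\beta$ lie far apart.
\begin{proof}
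By \eqref{eq:sizes}, $\beta_x$ takes $O(B^r)=O(X^r/Q^2)$ values. It is thus
enough to show that $|x'-x|\gg X$ whenever $x\neq x'$ and $\beta_x=\beta_{x'}$.

Write $\alpha=\alpha_x$, $\alpha'=\alpha_{x'}$ and $\xi=\alpha'/\alpha$. Then
\begin{equation}\label{eq:xi}
\xi^2=1+\frac{x'-x}{x-\theta}.
\end{equation}
So $\xi\notin\mathbb{Q}$ and, as $r$ is prime, the numbers $\sigma\xi$ are
distinct. Hence the product, over ordered pairs $\sigma\neq\tau$, of the
algebraic integers
\[(\sigma\alpha')(\tau\alpha)-(\sigma\alpha)(\tau\alpha')
=(\sigma\alpha)(\tau\alpha)(\sigma\xi-\tau\xi)\]
is non-zero. Being Galois-invariant, it is a rational integer. Some factor
therefore has absolute value at least $1$, and for that pair
$|\sigma\xi-\tau\xi|\gg A^{-2}$. On the other hand,
$\|\xi-1\|\leq 2\kappa A/(4\kappa A)=1/2$, so $|\sigma\xi+\tau\xi|\geq 1$. By
\eqref{eq:xi},
\[\frac{1}{A^2}\ll|(\sigma\xi)^2-(\tau\xi)^2|
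=\frac{|x'-x|\,|\sigma\theta-\tau\theta|}{|x-\sigma\theta|\,|x-\tau\theta|}
\ll\frac{|x'-x|}{X^2}.\]
Thus $|x'-x|\gg XB\gg X$.
\end{proof}

\section{Linear relations between nearby solutions. Conclusion.}
\label{sec:rel}

Proposition \ref{prop:large} gives \eqref{eq:goal} if $r=2$, and also if $r=3$
and $Q>X^{1+\eta}$. We are left with
\begin{equation}\label{eq:critical}
r=3,\qquad X^{1-\eta}<Q\leq X^{1+\eta}.
\end{equation}
Here there are about $X$ candidates for $\alpha_x$ and about $X$ for $\beta_x$,
so neither count suffices. We shall cut the set of candidates for $\alpha_x$
into progressions of difference $1$ and length $H$, and show that at most eight
members of each progression occur.

Assume \eqref{eq:critical}, and put
\[H=\lceil X^{2\eta}\rceil=\lceil X^{0.01}\rceil,\qquad E=1+X(H/A)^3 .\]
Since $A^3\asymp Q>X^{0.99}$, we have
\begin{equation}\label{eq:numbers}
A\gg X^{0.33},\qquad B\ll X^{0.34},\qquad E\ll X^{0.04}.
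\end{equation}

\begin{lem}\label{lem:shift}
Let $x_1,\dotsc,x_9\in S$, and write $\alpha=\alpha_{x_1}$,
$\beta_i=\beta_{x_i}$. Suppose that $\alpha_{x_i}=\alpha+t_i$, where
$t_i\in\mathbb{Z}$ and $|t_i|<H$. Let $c_1,\dotsc,c_9$ be integers with
$|c_i|\leq X^{1/4}$. If $\sum_i c_i\beta_i=0$, then $\sum_i c_it_i\beta_i=0$.
\end{lem}
The point is that one relation in $K$ amounts to three relations in
$\mathbb{C}$, and these control three terms of a Taylor series.
\begin{proof}
Put $C=X^{1/4}$, $u_i=t_i/A$ and $w_\sigma=A/\sigma\alpha$. Then
$|u_i|\leq H/A=o(1)$. By \eqref{eq:sizes}, $|w_\sigma|\asymp 1$, and
$|w_\sigma-w_\tau|\gg 1$ for $\sigma\neq\tau$. For every $\sigma$,
\begin{equation}\label{eq:taylor}
\sigma(\alpha^2\beta_i)=\frac{x_i-\sigma\theta}{(1+u_iw_\sigma)^2}
=x_i\left(1-2u_iw_\sigma+3u_i^2w_\sigma^2\right)+O(E).
\end{equation}
Let $m_j=\sum_i c_ix_iu_i^j$. Multiply \eqref{eq:taylor} by $c_i$ and sum over
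$i$. The left side vanishes, so
\[m_0-2m_1w_\sigma+3m_2w_\sigma^2=O(CE).\]
Thus one quadratic polynomial is $O(CE)$ at the three bounded, well-separated
points $w_\sigma$. By Lagrange interpolation, $m_0,m_1,m_2\ll CE$. Trivially,
we also have $m_3\ll CX(H/A)^3\leq CE$.

Now multiply \eqref{eq:taylor} by $c_iu_i$ and sum over $i$. This gives
\[\frac{(\sigma\alpha)^2}{A}\,\sigma\Bigl(\sum_i c_it_i\beta_i\Bigr)
=m_1-2m_2w_\sigma+3m_3w_\sigma^2+O(CE)=O(CE).\]
Hence, by \eqref{eq:sizes} and \eqref{eq:numbers},
\[\Bigl\|\sum_i c_it_i\beta_i\Bigr\|\ll\frac{CE}{A}\ll X^{0.25+0.04-0.33}
=X^{-0.04}.\]
The sum lies in $k^{-1}R$, whose non-zero elements $\gamma$ have
$\|\gamma\|\gg 1$. Since $X$ is large, the sum is $0$.
\end{proof}

\begin{prop}\label{prop:critical}
In the range \eqref{eq:critical}, we have $|S|\ll X^{1-\eta}$.
\end{prop}
\begin{proof}
Write $\alpha_x=a_0+a_1\theta+a_2\theta^2$, with integers $a_j\ll A$. Sort the
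$x\in S$ into classes according to the triple $(\lfloor a_0/H\rfloor,a_1,a_2)$.
The number of classes is
\[\ll A^3/H\ll Q/H\leq X^{1-\eta}.\]
Each value of $\alpha_x$ comes from at most three $x$. So it suffices to show
that $\alpha_x$ takes at most eight values in each class.

Suppose not. Then there are $x_1,\dotsc,x_9$ as in Lemma \ref{lem:shift}, with
$t_1,\dotsc,t_9$ distinct. We first find a relation among the $\beta_i$, by the
pigeonhole argument of Thue and Siegel. For an integer $L\geq 1$, consider the
$(L+1)^9$ sums $\sum_i e_i\beta_i$ with integers $0\leq e_i\leq L$. They lie in
$k^{-1}R$ and have size $O(LB)$, so they take $O(L^3B^3)$ values. For a
suitable $L\asymp B^{1/2}$, two of them coincide. Subtracting, we get integers
$c_i\ll B^{1/2}\ll X^{0.17}$, not all zero, with $\sum_i c_i\beta_i=0$.

For $0\leq j\leq 7$ we have $c_it_i^j\ll X^{0.17}H^7\ll X^{0.24}$, and so
$|c_it_i^j|\leq X^{1/4}$. We may therefore apply Lemma \ref{lem:shift} eight
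times in succession, and we obtain
\[\sum_{i=1}^{9}t_i^j\,c_i\beta_i=0\qquad\text{for $j=0,1,\dotsc,8$.}\]
The $t_i$ are distinct, so the Vandermonde matrix $(t_i^j)$ is invertible.
Hence $c_i\beta_i=0$ for every $i$. This is impossible, since no $\beta_i$ is
zero and some $c_i$ is non-zero.
\end{proof}

\begin{proof}[Proof of the main theorem]
The bound \eqref{eq:goal} was proved for $Q\leq X^{1-\eta}$ in
\S\ref{sec:red}. Propositions \ref{prop:large} and \ref{prop:critical} cover
all other cases. So \eqref{eq:tail} holds, and $T(N)=o(N/\log N)$. In
\eqref{eq:sieve}, let first $N$ and then $z$ tend to infinity. We find that
\[M(N)=(P+o(1))\frac{N}{\log N}.\]
If $P>0$, this is \eqref{eq:main}.

Suppose that $P=0$. The series $\sum_q\rho_f(q^2)/\phi(q^2)$ converges, so one
of the factors of $P$ must vanish. For the corresponding $q$, we have
$q^2\mid f(p)$ for every $p\neq q$. Hence $M(N)\leq 1$, and \eqref{eq:main}
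holds in this case as well.
\end{proof}

\end{document}
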